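\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Reverse Riesz inequalities beyond the critical exponents]{Reverse Riesz inequalities on metric cones beyond the critical exponents}
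\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\Delta+V_0/r^2$ be a non-negative Schr\"odinger operator on a metric cone of dimension $d\ge2$. For $d\ge3$ and subcritical $V_0$, D.~He found the interval of exponents $p$ in which
\[
\|H^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/r\|_p
\]
holds for all test functions. We determine what happens for every $p$, every power weight and every fractional power $H^{s/2}$. Outside the interval the obstruction is finite-dimensional: unless the exponent lies in an explicit discrete set, the inequality holds whenever its left side is finite. On that set it fails on every subspace of finite codimension, and we prove a sharp Lorentz substitute. The forward inequality holds on test functions exactly off a second discrete set. We also extend He's inequality to measurable potentials that need not be homogeneous.
\end{abstract}

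\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold with non-negative Laplacian $\Delta$, the functions $|\nabla f|$ and $\Delta^{1/2}f$ have the same $L^2$ norm. Strichartz \cite{Str} asked how much of this survives in $L^p$. The question has two halves, the Riesz inequality $\|\nabla f\|_p\lesssim\|\Delta^{1/2}f\|_p$ and the reverse Riesz inequality $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$. Their ranges of validity need not be dual to each other; see \cite{AC,He2}.

Metric cones are among the few spaces on which these ranges can be computed. Let $(Y,h)$ be a closed Riemannian manifold of dimension $d-1\ge1$. Give $M=(0,\infty)_r\times Y$ the metric $dr^2+r^2h$ and the measure $dv=r^{d-1}dr\,dh$. The tip is not part of $M$, so functions in $C_c^\infty(M)$ vanish near it. Let $V_0$ be a real function on $Y$, smooth unless we say otherwise, such that
\begin{equation}\label{pos}
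L:=\Delta_Y+V_0+\Bigl(\frac{d-2}{2}\Bigr)^2\ge0 .
\end{equation}
We write $Lu_j=\mu_j^2u_j$, where $0\le\mu_0\le\mu_1\le\cdots$ and $(u_j)$ is a real orthonormal basis of $L^2(Y)$. The operator $H$ is the Friedrichs extension of $\Delta+V_0/r^2$ from $C_c^\infty(M)$.

Li \cite{Li} found the range of boundedness of the Riesz transform for $V_0\equiv0$. Hassell and Lin treated the other potentials.

\begin{theorem}[\cite{HL}]\label{thmHL}
Let $d\ge3$, $\mu_0>0$, $V_0\not\equiv0$ and $1<p<\infty$. Then $\nabla H^{-1/2}$ is bounded on $L^p$ if and only if $\frac d2-\mu_0<\frac dp<\frac{d+2}2+\mu_0$.
\end{theorem}

The reverse problem was solved by He. Below, $\|\cdot\|_{(p,q)}$ is the quasi-norm of the Lorentz space $L^{p,q}(M)$.

\begin{theorem}[{\cite[Theorem 2]{He}}]\label{thmHe}
Let $d\ge3$, $\mu_0>0$ and $1<p<\infty$. The inequality
\begin{equation}\label{RR1}
\|H^{1/2}f\|_p\le C\bigl(\|\nabla f\|_p+\|f/r\|_p\bigr)
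\end{equation}
holds for all $f\in C_c^\infty(M)$ if and only if
\begin{equation}\label{range}
\frac{d-2}2-\mu_0<\frac dp<\frac{d+4}2+\mu_0 .
\end{equation}
At the ends of this range, $\|H^{1/2}f\|_{(p,\infty)}\lesssim\|\nabla f\|_{(p,1)}+\|f/r\|_{(p,1)}$.
\end{theorem}

Other powers of $H$ have been studied for constant $V_0$ on $\R^d\setminus\{0\}$. Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} compared $H^{s/2}$ with $\Delta^{s/2}$ for $0<s<2$, and weighted estimates were given in \cite{BDDLL}. Miao, Su and Zheng \cite{MSZ} enlarged the range. With $\sigma=\frac{d-2}2-\mu_0$, $s>0$ and $1<p<\infty$, they proved
\begin{equation}\label{MSZ}
\begin{aligned}
\|H^{s/2}f\|_p&\lesssim\|\Delta^{s/2}f\|_p&&\text{if }\max(s,\sigma)<d/p<d-\sigma+s,\\
\|\Delta^{s/2}f\|_p&\lesssim\|H^{s/2}f\|_p&&\text{if }s+\sigma<d/p<d-\sigma .
\end{aligned}
\end{equation}
Sharp two-weight bounds for negative powers were recently obtained in \cite{LYZ}. In another direction, He \cite{He2} proved a version of \eqref{RR1} without potential on every complete manifold, with $r$ replaced by a curvature scale.

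These results on cones concern a single interval of exponents. The purpose of this article is to describe all exponents.

\subsection{Main results}

Let $\N=\{0,1,2,\dots\}$. Throughout we fix
\[
s\in(0,\infty)\setminus2\N,\qquad 1\le p<\infty,\qquad\beta\in\R,\qquad \gamma:=\beta+\frac dp-\frac d2 .
\]
Even orders are left out because $H^{s/2}$ is then a differential operator.

Let $\cC=\R_t\times Y$ be the product cylinder, and for $a\in\R$ put
\[
\Theta_af(t,y)=e^{(a+d/2)t}f(e^t,y).
\]
Then $\|\Theta_\gamma f\|_{L^p(\cC)}=\|r^\beta f\|_{L^p(M)}$. We measure smoothness by the Kondrat'ev norm
\[
\|f\|_{s,p,\beta}:=\bigl\|(1+\Delta_\cC)^{s/2}\,\Theta_{\gamma-s}f\bigr\|_{L^p(\cC)},
\]
which does not involve $V_0$. For $1<p<\infty$ and integer order, Bessel potential norms on $\cC$ are equivalent to the usual Sobolev norms \cite[Section 7.4.5]{Tr}. In that case
\[
\|f\|_{s,p,\beta}\sim\sum_{i=0}^s\|r^{\beta-s+i}\nabla^if\|_p,\qquad\text{and in particular}\quad\|f\|_{1,p,0}\sim\|\nabla f\|_p+\|f/r\|_p .
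\]
The general form of \eqref{RR1} is therefore
\begin{equation}\label{RR}\tag{RR}
\|r^\beta H^{s/2}f\|_p\le C\|f\|_{s,p,\beta}.
\end{equation}

The answer depends on the sets
\begin{align*}
P_j&=\{-\mu_j-1-2n:n\in\N\}\cup\{\mu_j+1+s+2n:n\in\N\},& P&=\textstyle\bigcup_jP_j,\\
Z_j&=\{s-\mu_j-1-2n:n\in\N\}\cup\{\mu_j+1+2n:n\in\N\},& Z&=\textstyle\bigcup_jZ_j .
\end{align*}
Both $P$ and $Z$ meet each bounded interval in a finite set. The component of $\R\setminus P$ containing $0$ is
\[
I_s=(-\mu_0-1,\ \mu_0+1+s).
\]
Let $\cP(\gamma)$ be the finite set of pairs $(j,w)$ with $w\in P_j$ strictly between $0$ and $\gamma$. Let $\overline\cP(\gamma)$ be the set obtained by also allowing $w=\gamma$. For $f\in C_c^\infty(M)$ define
\[
\ell_{j,w}(f)=\int_Mr^{w-s-d/2}u_jf\,dv,\qquad
E_\gamma f=\sum_{(j,w)\in\cP(\gamma)}c_{j,w}\,\ell_{j,w}(f)\,r^{-w-d/2}u_j(y),
\]
where the $c_{j,w}$ are the non-zero constants \eqref{cjw}.

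\begin{mainthm}\label{A}
Let $d\ge2$ and assume \eqref{pos}. Then \eqref{RR} holds for all $f\in C_c^\infty(M)$ if and only if $\gamma\in I_s$. For arbitrary $\gamma$ we have the following.
\begin{enumerate}
\item[(i)] The space $X=\{f\in C_c^\infty(M):r^\beta H^{s/2}f\in L^p\}$ is the common kernel of the functionals $\ell_{j,w}$, $(j,w)\in\overline\cP(\gamma)$. Its codimension is $\#\overline\cP(\gamma)$.
\item[(ii)] If $\gamma\notin P$, then \eqref{RR} holds on $X$. More generally,
\[
\|r^\beta(H^{s/2}f-E_\gamma f)\|_p\le C\|f\|_{s,p,\beta},\qquad f\in C_c^\infty(M).
\]
\item[(iii)] If $\gamma\in P$, then \eqref{RR} fails on every subspace of finite codimension in $C_c^\infty(M)$. However, for all $f\in C_c^\infty(M)$,
\begin{equation}\label{end}
\|r^\beta(H^{s/2}f-E_\gamma f)\|_{(p,\infty)}\le C\bigl(\|f\|_{s,p,\beta}+\|r^{\beta-s}f\|_{(p,1)}\bigr).
\end{equation}
If $p>1$, the Lorentz index $1$ in \eqref{end} cannot be raised and the index $\infty$ cannot be lowered.
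\end{enumerate}
\end{mainthm}

For $s=1$ and $\beta=0$, the condition $\gamma\in I_1$ is \eqref{range}. So Theorem~\ref{A} contains Theorem~\ref{thmHe}, and extends it to $d=2$ and to the critical case $\mu_0=0$. At the two thresholds $E_\gamma=0$, and for $p>1$ the estimate \eqref{end} reads
\[
\|H^{1/2}f\|_{(p,\infty)}\lesssim\|\nabla f\|_p+\|f/r\|_{(p,1)} .
\]
This improves the endpoint bound of Theorem~\ref{thmHe}, since the gradient is only required to lie in $L^p$. Past the thresholds, for all but finitely many $p\in(1,\infty)$, the inequality \eqref{RR1} holds for every test function with $H^{1/2}f\in L^p$.

The forward inequality is governed by the other discrete set.

\begin{mainthm}\label{B}
Let $d\ge2$ and assume \eqref{pos}. The inequality
\begin{equation}\label{Rf}\tag{R}
\|f\|_{s,p,\beta}\le C\|r^\beta H^{s/2}f\|_p
\end{equation}
holds for all $f\in C_c^\infty(M)$ if and only if $\gamma\notin Z$.
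\end{mainthm}

For the first assertion of Theorem~\ref{A} with $s<2$, the potential need not be smooth. For the positive direction it need not be homogeneous either.

\begin{mainthm}\label{C}
Let $d\ge2$ and $0<s<2$, and let $V_0\in L^\infty(Y)$ satisfy \eqref{pos}. Let $V$ be a measurable function on $M$ with
\[
V_0(y)\le r^2V(r,y)\le K
\]
for some constant $K$, and let $H_V$ be the Friedrichs extension of $\Delta+V$. If $\gamma\in I_s$, then
\[
\|r^\beta H_V^{s/2}f\|_p\le C\|f\|_{s,p,\beta},\qquad f\in C_c^\infty(M).
\]
For $V=V_0/r^2$ the condition $\gamma\in I_s$ is also necessary.
\end{mainthm}

We return to smooth $V_0$ and record two consequences. Part (a) of the first settles the exponent $p=d$, which is excluded in \cite[Corollary 1.4]{He}.

\begin{corollary}\label{cor1}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] The inequality $\|H^{1/2}f\|_p\lesssim\|\nabla f\|_p$ holds on $C_c^\infty(M)$ if and only if \eqref{range} holds and either $p\ne d$ or $V_0\equiv0$.
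\item[(b)] The equivalence $\|H^{1/2}f\|_p\sim\|\nabla f\|_p+\|f/r\|_p$ holds on $C_c^\infty(M)$ if and only if \eqref{range} holds and $\frac dp\notin\{\frac d2-\mu_j,\ \frac{d+2}2+\mu_j\}$ for every $j$.
\end{enumerate}
\end{corollary}

The second completes \eqref{MSZ} for $0<s<2$.

\begin{corollary}\label{cor2}
Let $M=\R^d\setminus\{0\}$, let $V_0\ge-(d-2)^2/4$ be a non-zero constant, and let $0<s<2$ and $1<p<\infty$. Then $\|H^{s/2}f\|_p\lesssim\|\Delta^{s/2}f\|_p$ holds on $C_c^\infty(M)$ if and only if
\[
\sigma<d/p<d-\sigma+s\qquad\text{and}\qquad s-d/p\notin\{0,1\}.
\]
The opposite inequality holds on $C_c^\infty(M)$ for all but finitely many $p$.
\end{corollary}

\begin{remark}
Take $M=\R^3\setminus\{0\}$ and $V_0=-3/16$, so that $\mu_0=1/4$. The results above give the following picture.
\begin{center}
\begin{tabular}{ll}
\hline
Exponent & The inequality \eqref{RR1}\\
\hline
$1<p<12$ & holds for all $f\in C_c^\infty(M)$\\
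$p=12$ & fails on every subspace of finite codimension\\
$12<p<\infty$ & holds exactly for the $f$ with $\int|x|^{-15/4}f\,dx=0$\\
\hline
\end{tabular}
\end{center}
The two sides of \eqref{RR1} are equivalent for all $p\in(1,12)$ except $12/11$ and $12/5$, whereas $\nabla H^{-1/2}$ is bounded only for $12/11<p<12/5$.

There is no conflict here. Theorem~\ref{thmHL} concerns an operator acting on all of $L^2\cap L^p$, while Theorem~\ref{B} is an a priori inequality for test functions. Similarly, on $\R^d$ with $p>d$, Hardy's inequality holds for functions vanishing near $0$ although $r^{-1}\Delta^{-1/2}$ is unbounded. It does follow that the ``only if'' parts of \cite[Corollaries 1.5 and 1.6]{He}, which are stated for test functions, should be replaced by Theorem~\ref{B} and Corollary~\ref{cor1}(b).
\end{remark}

\subsection{Motivation}

Since $H$ is homogeneous, $H^{s/2}$ acts on the $j$th angular mode as a Mellin multiplier. Its symbol is $m_s(w,\mu_j)$, where
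\begin{equation}\label{m}
m_s(w,\mu)=G(\mu+1-s+w)\,G(\mu+1-w),\qquad G(z)=2^{s/2}\frac{\Gamma((z+s)/2)}{\Gamma(z/2)} .
\end{equation}
The set $P_j$ consists of its poles and $Z_j$ of its zeros. The harmonic annihilation of \cite{He} appears here as the identity $m_1=(\mu^2-w^2)m_{-1}$, in which the quadratic factor removes the pole of $m_{-1}$ at $w=\mu$.

Symbols of this type are well known \cite{BDG,CFG}. They are used mode by mode in \cite{MSZ}, and joint multipliers on a cylinder are used for relativistic Hardy operators in \cite{XYZ}. Crossing poles to produce asymptotic terms is Kondrat'ev's method \cite{Ko}. For the Laplacian itself, weighted $L^p$ inequalities with a discrete exceptional set were obtained in \cite{MSS}. Finite-rank corrections of the forward Riesz transform on manifolds with ends appear in \cite[Theorem B]{He2} and the references given there.

The difficulty is to sum the modes in $L^p$ on an arbitrary cross-section. We use the fact that the two factors in \eqref{m} are functions of $\sqrt L-\partial_t$ and $\sqrt L+\partial_t$. These operators generate the Poisson semigroup of $Y$ composed with translations, and $G(z)z^{-s/2}$ is a Laplace transform for large $\Re z$. As a result $H^{s/2}$ equals, up to finitely many explicit terms, a Bessel potential on $\cC$ followed by an operator bounded on every $L^p$, $1\le p\le\infty$. This step needs neither a parametrix nor singular integral theory.

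For Theorem~\ref{C} we trap $V$ between two homogeneous potentials and bound a difference of fractional powers by a Hardy term. This idea comes from Frank, Merz and Siedentop \cite{FMS}. We carry it out with the symbol \eqref{m} in place of heat kernel bounds.

\subsection{Outline}

Section~\ref{s2} computes the symbol and collects two lemmas on the cylinder. Section~\ref{s3} establishes the factorization. Theorem~\ref{A} is proved in Section~\ref{s4}, Theorem~\ref{B} and the corollaries in Section~\ref{s5}, and Theorem~\ref{C} in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

From now on $m=m_s$. For a function $f$ on $M$ or on $\cC$ we write $f_j=\int_Yfu_j\,dh$. The Mellin and Fourier transforms are normalized by
\[
\hat\phi(w)=\int_0^\infty r^{w+d/2}\phi(r)\frac{dr}r,\qquad\cF\Phi(\tau)=\int_\R e^{i\tau t}\Phi(t)\,dt,
\]
and $n(D)=\cF^{-1}n\cF$. Thus $\partial_t$ has symbol $-i\tau$. If $f\in C_c^\infty(M)$ and $F=\Theta_{\gamma-s}f$, then
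\begin{equation}\label{MF}
\cF F_j(\tau)=\hat f_j(\gamma+i\tau-s)\quad(\tau\in\mathbb C),\qquad\ell_{j,w}(f)=\hat f_j(w-s).
\end{equation}

\subsection{The Mellin symbol}

As $s\notin2\N$, the function $G$ has simple poles at $-s-2\N$, simple zeros at $-2\N$, and no other zeros or poles. When one factor in \eqref{m} has a pole, the argument of the other belongs to $2\mu+2+2\N$, where $G$ is finite and positive. Hence the poles of $m(\cdot,\mu_j)$ are simple and form the set $P_j$, its zeros form the set $Z_j$, and $P_j\cap Z_j=\emptyset$. We put
\begin{equation}\label{cjw}
c_{j,w}=-\operatorname{sgn}(w)\operatorname*{Res}_{\zeta=w}m(\zeta,\mu_j)\ne0,\qquad w\in P_j .
\end{equation}

The expansion of a ratio of Gamma functions \cite[5.11.13]{DLMF} gives, locally uniformly in $c\in\R$,
\begin{equation}\label{Gas}
G(z+c)=z^{s/2}\bigl(1+\alpha(c)z^{-1}+O(|z|^{-2})\bigr),\qquad|z|\to\infty,\quad|\arg z|\le3\pi/4 ,
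\end{equation}
with $\alpha$ a polynomial. So $|m(w,\mu)|\lesssim(\mu+|\Im w|)^s$ when $\Re w$ is bounded and $\mu+|\Im w|$ is large. Moreover, for fixed $\mu$ and $\gamma$,
\begin{equation}\label{mas}
m(\gamma+i\tau,\mu)=(\tau^2)^{s/2}\bigl(1+O(|\tau|^{-1})\bigr),\qquad|\Im\tau|\le1,\quad|\Re\tau|\to\infty .
\end{equation}

For $\mu\ge0$, let $A_\mu$ be the Friedrichs extension in $L^2(r^{d-1}dr)$ of
\[
-\partial_r^2-\frac{d-1}r\partial_r+\frac{\mu^2-(d-2)^2/4}{r^2}\quad\text{on }C_c^\infty(0,\infty).
\]
The quadratic form of $H$ is the sum of the forms of the $A_{\mu_j}$, and each product $\phi(r)u_j(y)$ with $\phi\in C_c^\infty(0,\infty)$ lies in its domain. Therefore $(H^{s/2}f)_j=A_{\mu_j}^{s/2}f_j$. This remains true for $V_0\in L^\infty(Y)$. The Hankel transform
\[
\mathcal H_\mu\phi(\rho)=\int_0^\infty(r\rho)^{1-d/2}J_\mu(r\rho)\phi(r)r^{d-1}dr
\]
is a unitary involution, and $A_\mu=\mathcal H_\mu\rho^2\mathcal H_\mu$; see \cite{CT,BDG}.

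\begin{lemma}\label{mellin}
Let $\mu\ge0$, $\phi\in C_c^\infty(0,\infty)$ and $-\mu-1<a<\mu+1+s$. Then
\begin{equation}\label{inv}
A_\mu^{s/2}\phi(r)=\frac1{2\pi i}\int_{\Re w=a}m(w,\mu)\hat\phi(w-s)r^{-w-d/2}dw .
\end{equation}
The Mellin transform of $A_\mu^{s/2}\phi$ converges absolutely at $a$ and equals $m(a,\mu)\hat\phi(a-s)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{mellin}]
For $-\mu-1<\Re w<-1/2$, Weber's integral \cite[10.22.43]{DLMF}
\[
\int_0^\infty x^wJ_\mu(x)\,dx=\kappa(w):=2^w\frac{\Gamma((\mu+1+w)/2)}{\Gamma((\mu+1-w)/2)}
\]
converges absolutely, and Fubini's theorem gives
\begin{equation}\label{hank}
\widehat{\mathcal H_\mu\phi}(w)=\kappa(w)\hat\phi(-w).
\end{equation}
The function $\mathcal H_\mu\phi$ is $O(\rho^{\mu+1-d/2})$ at $0$. It decays rapidly at infinity, because $\rho^{2k}\mathcal H_\mu\phi=\mathcal H_\mu A_\mu^k\phi$. So \eqref{hank} extends analytically to $\Re w>-\mu-1$. On $\Re w=0$ we have $|\kappa|=1$, and there \eqref{hank} extends to all $\phi\in L^2$ by Plancherel's theorem.

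Apply this to $\psi=\rho^s\mathcal H_\mu\phi$, for which $\hat\psi(w)=\kappa(w+s)\hat\phi(-w-s)$. On $\Re w=0$ the Mellin transform of $A_\mu^{s/2}\phi=\mathcal H_\mu\psi$ is then
\[
\kappa(w)\kappa(s-w)\hat\phi(w-s)=m(w,\mu)\hat\phi(w-s).
\]
This function is holomorphic for $-\mu-1<\Re w<\mu+1+s$ and decays rapidly on vertical strips. Mellin inversion and a shift of contour give \eqref{inv}. It follows that $A_\mu^{s/2}\phi=O(r^{-a'-d/2})$ for all $a'$ near $a$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{expand}
For $f\in C_c^\infty(M)$ and real $a\notin P$ we have $H^{s/2}f=E_af+R_af$, where
\begin{equation}\label{Ra}
R_af(r,y)=\sum_j\frac{u_j(y)}{2\pi i}\int_{\Re w=a}m(w,\mu_j)\hat f_j(w-s)r^{-w-d/2}dw .
\end{equation}
Moreover $|R_af|\le C_{f,a}\,r^{-a-d/2}$ on $M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{expand}]
Integrating by parts in $r$ and in $y$ gives $|\hat f_j(w)|\le C_N(1+\mu_j+|\Im w|)^{-N}$ on vertical strips, for every $N$. The norms $\|u_j\|_\infty$ grow at most polynomially in $\mu_j$. By Weyl's law, \eqref{Ra} converges absolutely and obeys the stated bound. The case $a=0$ of the identity is Lemma~\ref{mellin}. The general case follows from the residue theorem and \eqref{cjw}.
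\end{proof}

\subsection{Bessel potentials on the cylinder}

We shall use the following consequence of the spectral theorem. If $B_1,B_2$ are non-negative self-adjoint operators, $0<\theta<1$, and $g$ lies in both domains, then
\begin{equation}\label{bal}
B_1^\theta g-B_2^\theta g=\frac{\sin\pi\theta}\pi\int_0^\infty\lambda^\theta\bigl[(B_2+\lambda)^{-1}-(B_1+\lambda)^{-1}\bigr]g\,d\lambda .
\end{equation}

\begin{lemma}\label{norms}
For $i=1,2$ let $B_i=\Delta_\cC+W_i$, where $W_i\in C^\infty(Y)$ and $W_i\ge1$. For $1\le q\le\infty$ and $F\in C_c^\infty(\cC)$,
\[
\|F\|_q\le\|B_1^{s/2}F\|_q\sim\|B_2^{s/2}F\|_q<\infty .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{norms}]
By the maximum principle, $\|e^{-\xi B_i}\|_{q\to q}\le e^{-\xi}$. Hence negative powers of $B_i$ are contractions on $L^q$, and $\|(B_i+\lambda)^{-1}\|_{q\to q}\le(1+\lambda)^{-1}$. This gives the first inequality. Writing $s/2=k+\theta$ with $k\in\N$ and $0<\theta<1$, it also gives finiteness, since $B_i^{s/2}F=B_i^{\theta-1}B_i^{k+1}F$.

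The small-time Gaussian bounds for derivatives of heat kernels on $\R$ and on $Y$ (see \cite[Chapter 9]{Fr}), together with the semigroup property, yield
\[
\|\nabla^le^{-\xi B_2}\|_{q\to q}\le C_l\,\xi^{-l/2}e^{-\xi/2},\qquad\xi>0 .
\]
Insert this in $B_2^{-s/2}=\Gamma(s/2)^{-1}\int_0^\infty\xi^{s/2-1}e^{-\xi B_2}d\xi$. Since $2k<s$, we obtain $\|F\|_{W^{2k,q}}\lesssim\|B_2^{s/2}F\|_q$. Now write
\[
B_1^{s/2}F-B_2^{s/2}F=(B_1^\theta-B_2^\theta)B_1^kF+B_2^\theta(B_1^k-B_2^k)F .
\]
By the resolvent identity, the bracket in \eqref{bal} has norm $O((1+\lambda)^{-2})$ on $L^q$. So the first term is $O(\|F\|_{W^{2k,q}})$ in $L^q$. The second term vanishes if $k=0$. Otherwise $B_1^k-B_2^k$ is a differential operator of order at most $2k-2$, with smooth coefficients independent of $t$. As $\|B_2^\theta g\|_q\le\|B_2g\|_q$, the second term is also $O(\|F\|_{W^{2k,q}})$. Thus $\|B_1^{s/2}F\|_q\lesssim\|B_2^{s/2}F\|_q$, and the two operators may be interchanged.
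\end{proof}

Fix $c_0=1+\|V_0\|_\infty$ and put
\[
B=-\partial_t^2+L+c_0,\qquad b_j(\tau)=\tau^2+\mu_j^2+c_0 .
\]
Lemma~\ref{norms} shows that
\begin{equation}\label{normB}
\|r^{\beta-s}f\|_p\le\|f\|_{s,p,\beta}\sim\|B^{s/2}\Theta_{\gamma-s}f\|_{L^p(\cC)} .
\end{equation}

\subsection{Slowly varying functions}

For $\chi\in C_c^\infty(\R)$ and $R\ge1$, let $\chi_R(t)=\chi(t/R)$. Note that $\|\chi_R\|_p=R^{1/p}\|\chi\|_p$.

\begin{lemma}\label{slow}
Let $n\in C^\infty(\R)$, with $n$ and $n'$ of polynomial growth. Then
\[
\|n(D)\chi_R-n(0)\chi_R\|_p\le CR^{1/p-1},
\]
uniformly for $\chi$ in a bounded subset of a finite-dimensional subspace of $C_c^\infty(\R)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{slow}]
Write $n(\tau)-n(0)=-i\tau(1+\tau^2)^kn_1(\tau)$. For large $k$ we have $n_1\in W^{1,2}(\R)\subset\cF L^1$. The left side is then at most $C\|(1-\partial_t^2)^k\partial_t\chi_R\|_p$.
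\end{proof}

By \eqref{mas} and Cauchy's estimate, the lemma applies to any polynomial multiple of $m(\gamma+i\tau,\mu)$ that is regular at $\tau=0$.

\section{Factorization on the cylinder}\label{s3}

\subsection{A class of multipliers}

For a bounded function $a(\tau,j)$, define $\Op(a)$ on $L^2(\cC)$ by $(\Op(a)F)_j=a(D,j)F_j$. Let $\fM$ be the set of those $a$ for which $\Op(a)$ is bounded in the $L^q$ norm on $L^2\cap L^q$, for every $1\le q\le\infty$. This is an algebra.

\begin{lemma}\label{laplace}
Let $\Lambda>\Lambda_0\ge1$. Suppose that $\phi$ is holomorphic in $\Re z>\Lambda_0$ and that $\phi(z)=1+\alpha/z+O(|z|^{-2})$ there. Then the three functions
\[
\phi(\mu_j+i\tau)\mathbf 1_{\mu_j>\Lambda},\qquad\phi(\mu_j-i\tau)\mathbf 1_{\mu_j>\Lambda},\qquad\phi(\mu_j^2+\tau^2)\mathbf 1_{\mu_j>\Lambda}
\]
belong to $\fM$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{laplace}]
Let $\Pi$ be the spectral projection of $L$ onto the modes with $\mu_j>\Lambda$. It is bounded on every $L^q(Y)$, because $I-\Pi$ has a bounded kernel. For $\xi\le1$ we have $\|e^{-\xi L}\|_{q\to q}\le e^{\|V_0\|_\infty}$. For $\xi\ge1$ the kernel of $e^{-\xi L}\Pi$ is bounded by
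\[
e^{-(\xi-1)\Lambda^2}\sum_je^{-\mu_j^2}\|u_j\|_\infty^2 .
\]
Hence $\|e^{-\xi L}\Pi\|_{q\to q}\le Ce^{-\Lambda^2\xi}$ for all $\xi>0$. The subordination formula
\[
e^{-\xi\sqrt L}=\frac{\xi}{2\sqrt\pi}\int_0^\infty\eta^{-3/2}e^{-\xi^2/4\eta}e^{-\eta L}d\eta
\]
then gives $\|e^{-\xi\sqrt L}\Pi\|_{q\to q}\le Ce^{-\Lambda\xi}$.

Let $z(\tau,j)$ be any one of $\mu_j+i\tau$, $\mu_j-i\tau$ and $\mu_j^2+\tau^2$, and set $S_\xi=\Op(e^{-\xi z}\mathbf 1_{\mu_j>\Lambda})$. In the first two cases $S_\xi$ is $e^{-\xi\sqrt L}\Pi$ composed with a translation in $t$. In the third it is $e^{-\xi L}\Pi\,e^{\xi\partial_t^2}$. In all cases $\|S_\xi\|_{q\to q}\le Ce^{-\Lambda\xi}$.

Choose $\Lambda_1\in(\Lambda_0,\Lambda)$ and put
\[
k(\xi)=\alpha+\frac1{2\pi i}\int_{\Re\zeta=\Lambda_1}e^{\xi\zeta}\Bigl(\phi(\zeta)-1-\frac\alpha\zeta\Bigr)d\zeta .
\]
Then $|k(\xi)|\le Ce^{\Lambda_1\xi}$. By Fubini's theorem and Cauchy's formula,
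\[
\phi(\zeta)=1+\int_0^\infty e^{-\xi\zeta}k(\xi)\,d\xi,\qquad\Re\zeta>\Lambda_1 .
\]
Consequently $\Op(\phi(z)\mathbf 1_{\mu_j>\Lambda})=\Pi+\int_0^\infty k(\xi)S_\xi\,d\xi$. This is bounded on $L^q$ because $\Lambda_1<\Lambda$.
\end{proof}

If $\gamma\in P_j$, let $m_j^\flat(w)$ be $m(w,\mu_j)$ minus its polar part at $w=\gamma$. Otherwise let $m_j^\flat(w)=m(w,\mu_j)$.

\begin{lemma}\label{symbol}
The function $a_\gamma(\tau,j)=m_j^\flat(\gamma+i\tau)\,b_j(\tau)^{-s/2}$ belongs to $\fM$. If $\gamma\notin Z$, so does $\tilde a_\gamma(\tau,j)=b_j(\tau)^{s/2}/m(\gamma+i\tau,\mu_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{symbol}]
Set
\[
\phi_+(z)=\frac{G(z+1+\gamma-s)}{z^{s/2}},\qquad\phi_-(z)=\frac{G(z+1-\gamma)}{z^{s/2}},\qquad\phi_0(z)=\Bigl(1+\frac{c_0}z\Bigr)^{-s/2}.
\]
By \eqref{Gas}, these functions and their reciprocals satisfy the hypothesis of Lemma~\ref{laplace} for a large $\Lambda_0$. Take $\Lambda>\Lambda_0$ so large that $\gamma\notin P_j$ whenever $\mu_j>\Lambda$. For such $j$,
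\[
a_\gamma(\tau,j)=\phi_+(\mu_j+i\tau)\,\phi_-(\mu_j-i\tau)\,\phi_0(\mu_j^2+\tau^2),\qquad\tilde a_\gamma=1/a_\gamma .
\]
So the restrictions of $a_\gamma$ and $\tilde a_\gamma$ to $\mu_j>\Lambda$ are in $\fM$.

Finitely many modes remain. For each of them $a_\gamma(\cdot,j)$ is smooth on $\R$, and so is $\tilde a_\gamma(\cdot,j)$ if $\gamma\notin Z$. By \eqref{mas} both are $1+O(|\tau|^{-1})$ for $|\Im\tau|\le1$ and $|\Re\tau|$ large. By Cauchy's estimate their derivatives are $O(|\tau|^{-1})$ on $\R$. They therefore lie in $1+W^{1,2}(\R)\subset1+\cF L^1$. Since the projection onto $u_j$ is bounded on every $L^q(Y)$, the lemma follows.
\end{proof}

\subsection{The factorization}

For $\Phi\in C_c^\infty(\R)$ let $\mathcal I\Phi(t)=\int_{-\infty}^t\Phi$ if $\gamma>0$, and $\mathcal I\Phi(t)=\int_t^\infty\Phi$ if $\gamma<0$.

\begin{proposition}\label{factor}
Let $f\in C_c^\infty(M)$ and $F=\Theta_{\gamma-s}f$. Then
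\begin{equation}\label{fac}
\Theta_\gamma(H^{s/2}f-E_\gamma f)=\Op(a_\gamma)B^{s/2}F+\sum_{j:\,\gamma\in P_j}c_{j,\gamma}\,u_j\,\mathcal IF_j .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{factor}]
If $\gamma\notin P$, this is Lemma~\ref{expand} with $a=\gamma$, rewritten by means of \eqref{MF}.

Let $\gamma\in P$, so that $\gamma\neq0$. Choose $a\notin P$ between $0$ and $\gamma$, with no point of $P$ strictly between $a$ and $\gamma$. Then $H^{s/2}f-E_\gamma f=R_af$. In \eqref{Ra}, split $m(\cdot,\mu_j)$ into $m_j^\flat$ and the polar part. In the terms containing $m_j^\flat$ we move the contour to $\Re w=\gamma$. After applying $\Theta_\gamma$, they add up to $\Op(a_\gamma)B^{s/2}F$. Each polar part contributes the residue times $u_j\Psi_j$, where
\[
\Psi_j(t)=\frac1{2\pi i}\int_{\Re w=a}\frac{\hat f_j(w-s)}{w-\gamma}e^{(\gamma-w)t}dw .
\]
We have $\Psi_j'=-F_j$ and $\Psi_j=O(e^{(\gamma-a)t})$. Since $\gamma-a$ has the sign of $\gamma$, this forces $\Psi_j=-\operatorname{sgn}(\gamma)\,\mathcal IF_j$. Now use \eqref{cjw}.
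\end{proof}

\section{The reverse inequality: Proof of Theorem~\ref{A}}\label{s4}

\subsection{The moment conditions}

\begin{lemma}\label{moments}
Part (i) of Theorem~\ref{A} holds. Moreover, let $f\in X$ and $F=\Theta_{\gamma-s}f$. Then $\Theta_\gamma H^{s/2}f$ decays exponentially as $|t|\to\infty$, and
\begin{equation}\label{onX}
\cF(\Theta_\gamma H^{s/2}f)_j(\tau)=m(\gamma+i\tau,\mu_j)\,\cF F_j(\tau),\qquad\tau\in\R\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{moments}]
Suppose $\gamma>0$, and choose $a>\gamma$ with $(\gamma,a]\cap P=\emptyset$. Lemma~\ref{expand} on the line $\Re w=0$ shows that $\Theta_\gamma H^{s/2}f=O(e^{\gamma t})$. On the line $\Re w=a$ it gives
\begin{equation}\label{asym}
\Theta_\gamma H^{s/2}f=\sum_{(j,w)\in\overline\cP(\gamma)}c_{j,w}\,\ell_{j,w}(f)\,e^{(\gamma-w)t}u_j+O(e^{-(a-\gamma)t}).
\end{equation}
All the exponents $\gamma-w$ are non-negative. So the sum lies in $L^p(\{t>0\})$ only if all its coefficients vanish, and in that case we have exponential decay at both ends. For $\gamma<0$ the argument is the same with the two ends exchanged. For $\gamma=0$ there are no conditions, and we use the lines $\Re w=\pm\varepsilon$.

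The functions $r^{w-s-d/2}u_j$ are linearly independent, which gives the codimension. Finally, if $f\in X$, then $m(w,\mu_j)\hat f_j(w-s)$ has only removable singularities for $\Re w$ between $0$ and $\gamma$ inclusive. We may thus move the contour in \eqref{inv} to $\Re w=\gamma$, and \eqref{onX} follows.
\end{proof}

\subsection{The estimates}

\begin{proof}[Proof of Theorem~\ref{A}(ii) and of \eqref{end}]
If $\gamma\notin P$, the sum in \eqref{fac} is empty. Lemma~\ref{symbol} and \eqref{normB} then give the estimate in (ii), and $E_\gamma f=0$ on $X$ by (i).

Let $\gamma\in P$. We have $r^\beta\Theta_\gamma^{-1}g=r^{-d/p}g(\log r,y)$. The first term in \eqref{fac} therefore contributes $O(\|f\|_{s,p,\beta})$ to the $L^p$ norm, hence also to the $L^{p,\infty}$ norm. The sum contributes a function bounded by $Cr^{-d/p}\|F\|_{L^1(\cC)}$. Now $r^{-d/p}\in L^{p,\infty}(M)$, and H\"older's inequality for Lorentz spaces gives
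\[
\|F\|_{L^1(\cC)}=\int_Mr^{-d/p'}\,r^{\beta-s}|f|\,dv\lesssim\|r^{\beta-s}f\|_{(p,1)} .
\]
This proves \eqref{end}.
\end{proof}

The first assertion of Theorem~\ref{A} follows. If $\gamma\in I_s$, then $\gamma\notin P$ and $X=C_c^\infty(M)$. If $\gamma\notin I_s$, then $\overline\cP(\gamma)\ne\emptyset$, and the left side of \eqref{RR} is infinite for some $f$.

\subsection{Counterexamples at the critical exponents}

For a fixed mode $j$ and $\Phi\in C_c^\infty(\R)$, put
\begin{equation}\label{test}
Q(\tau)=\prod_{w:\,(j,w)\in\cP(\gamma)}(\gamma+i\tau-w),\qquad f[\Phi]=\Theta_{\gamma-s}^{-1}\bigl(u_j\,Q(D)\Phi\bigr)\in C_c^\infty(M).
\end{equation}
Then $Q(0)\neq0$. By \eqref{MF}, $E_\gamma f[\Phi]=0$ and $\ell_{j,\gamma}(f[\Phi])=Q(0)\int\Phi$. The moments in all other modes vanish.

\begin{proof}[End of the proof of Theorem~\ref{A}(iii)]
Choose $j$ with $\gamma\in P_j$.

Let $X'\subset C_c^\infty(M)$ have codimension $k$, and fix a subspace $\mathcal E\subset C_c^\infty(\R)$ of dimension $k+1$. For each $R\ge1$ there is $\chi\in\mathcal E$ with $\|\chi\|_p=1$ such that $f=f[\partial_t\chi_R]$ lies in $X'$. This $f$ also lies in $X$. By \eqref{onX},
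\[
\Theta_\gamma H^{s/2}f=u_j\,n(D)\chi_R,\qquad n(\tau)=-i\tau\,Q(\tau)\,m(\gamma+i\tau,\mu_j).
\]
The symbol $n$ is smooth and $n(0)\ne0$, because the pole is simple. On the other hand, the symbol $-i\tau Q\,b_j^{s/2}$ vanishes at $0$. For large $R$, Lemma~\ref{slow} and \eqref{normB} give
\[
\|r^\beta H^{s/2}f\|_p\gtrsim R^{1/p},\qquad\|f\|_{s,p,\beta}\lesssim R^{1/p-1}.
\]
Hence \eqref{RR} fails on $X'$.

For the Lorentz indices, let $p>1$ and take $f=f[\chi_R]$ with $\int\chi=1$. By \eqref{asym} and its analogue for $\gamma<0$,
\[
r^\beta H^{s/2}f=c_{j,\gamma}\,Q(0)\,R\;r^{-d/p}\bigl(u_j(y)+o(1)\bigr)
\]
uniformly in $y$, as $r\to\infty$ if $\gamma>0$ and as $r\to0$ if $\gamma<0$. This function belongs to no $L^{p,q}$ with $q<\infty$. Letting the level in the definition of the weak norm tend to $0$ or to $\infty$, respectively, we also get $\|r^\beta H^{s/2}f\|_{(p,\infty)}\ge cR$, with $c>0$ independent of $R$.

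Meanwhile $\|f\|_{s,p,\beta}\lesssim R^{1/p}$ by Lemma~\ref{slow}. Also
\[
r^{\beta-s}|f|\lesssim r^{-d/p}\mathbf 1_{|\log r|\le CR},
\]
and the $L^{p,q}$ norm of the right side is $O(R^{1/q})$. For $q>1$ both bounds are $o(R)$. So \eqref{end} fails with $(p,q)$ in place of $(p,1)$.
\end{proof}

\section{The forward inequality: Proof of Theorem~\ref{B}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\gamma\notin Z$. If $f\notin X$, the right side of \eqref{Rf} is infinite. If $f\in X$, Lemma~\ref{moments} shows that $\Theta_\gamma H^{s/2}f\in L^2\cap L^p$ and that
\[
B^{s/2}\Theta_{\gamma-s}f=\Op(\tilde a_\gamma)\,\Theta_\gamma H^{s/2}f .
\]
Lemma~\ref{symbol} and \eqref{normB} give \eqref{Rf}.

Conversely, let $\gamma\in Z_j$. Then $\gamma\notin P_j$, so the function $f=f[\chi_R]$ of \eqref{test} lies in $X$. The symbol $Q(\tau)m(\gamma+i\tau,\mu_j)$ vanishes at $\tau=0$. By \eqref{onX} and Lemma~\ref{slow}, $\|r^\beta H^{s/2}f\|_p\lesssim R^{1/p-1}$. But for $\chi\ne0$ and large $R$ we have $\|f\|_{s,p,\beta}\ge\|r^{\beta-s}f\|_p\gtrsim R^{1/p}$.
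\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Here $s=1$ and $\beta=0$. The points of $Z_j$ that can lie in $I_1$ are $-\mu_j$ and $\mu_j+1$, so (b) follows from Theorems~\ref{A} and~\ref{B}.

In (a), the condition \eqref{range} is necessary by Theorem~\ref{A}. For $p\neq d$ it is sufficient by Hardy's inequality $\|f/r\|_p\le\frac p{|d-p|}\|\partial_rf\|_p$. So let $p=d$ and assume \eqref{range}. Then $\gamma=1-d/2\in I_1$, $F(t,y)=f(e^t,y)$, and $\|\nabla f\|_d=\|\nabla F\|_{L^d(\cC)}$.

Suppose that the inequality holds, and take $F=\chi_R(t)$ with $\chi\ne0$. The right side is $O(R^{1/d-1})$. By \eqref{onX} and Lemma~\ref{slow}, this forces $\langle1,u_j\rangle\,m(\gamma,\mu_j)=0$ for every $j$. Since $\gamma\le0$ and $\gamma\in I_1$, the equality $m(\gamma,\mu_j)=0$ means that $\mu_j=d/2-1$. Hence $L1=(d/2-1)^2$, that is, $V_0\equiv0$.

Now let $V_0\equiv0$. Write $f=f^0+f^1$, where $f^0$ is the average of $f$ over each component of $Y$. Both terms have gradient $O(\|\nabla f\|_d)$ in $L^d$. Poincar\'e's inequality on the components gives $\|f^1/r\|_d\lesssim\|\nabla f\|_d$, so Theorem~\ref{A} handles $f^1$. For $f^0$, with $F^0(t,y)=f^0(e^t,y)$, we have
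\[
\Theta_\gamma H^{1/2}f^0=n(D)\partial_tF^0,\qquad n(\tau)=\frac{m(\gamma+i\tau,\mu_0)}{-i\tau}.
\]
The symbol $n$ is smooth because $\gamma=-\mu_0\in Z_0$. By \eqref{mas} and Cauchy's estimate, $|n|+|\tau n'|\le C$. Mikhlin's theorem on $\R$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
For the operator $\Delta$ the numbers $\mu_j$ are $l+d/2-1$, $l\in\N$. With $\gamma=d/p-d/2$, Theorems~\ref{A} and~\ref{B} show that $\|\Delta^{s/2}f\|_p\lesssim\|f\|_{s,p,0}$ for all $p\in(1,\infty)$, and that the converse holds exactly when $s-d/p\notin\{0,1\}$. For $H$, the condition $\gamma\in I_s$ reads $\sigma<d/p<d-\sigma+s$. Together with the same theorems for $H$, this proves every claim except the failure when $\gamma\in I_s$ and $s-d/p=l\in\{0,1\}$.

In that case take $\Theta_{\gamma-s}f=\chi_R(t)u(y)$, with $u$ a spherical harmonic of degree $l$, and put $\nu=((l+d/2-1)^2+V_0)^{1/2}$. Since $m(\gamma,l+d/2-1)=0$, we have $\|\Delta^{s/2}f\|_p=O(R^{1/p-1})$. By Lemma~\ref{slow}, the inequality would force $m(\gamma,\nu)=0$. As $\gamma=s-l-d/2<1$, this means that $\gamma=s-\nu-1-2n$ for some $n\in\N$. If $n=0$, then $V_0=0$. If $n\ge1$, then $\gamma<-\nu-1\le-\mu_0-1$. Both are excluded.
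\end{proof}

\section{Measurable potentials: Proof of Theorem~\ref{C}}\label{s6}

Let $\theta=s/2\in(0,1)$, and choose $\delta>0$ with $V_0+\delta\ge K$. Denote by $H_-$, $H_*$ and $H_+$ the Friedrichs extensions with potentials $V_0/r^2$, $K/r^2$ and $(V_0+\delta)/r^2$.

\begin{lemma}\label{diff}
If $\gamma\in I_s$, then
\[
\|r^\beta(H_*^\theta-H_V^\theta)f\|_p\le C\|r^{\beta-s}f\|_p,\qquad f\in C_c^\infty(M).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{diff}]
The operators decouple over the components of $Y$, and the interval attached to each component contains $I_s$. So we may assume that $Y$ is connected. By elliptic regularity and Harnack's inequality, we can then take $0<c\le u_0\le C$.

For $\lambda>0$ and $0\le g\in L^2(M)$ we have, almost everywhere,
\begin{equation}\label{order}
(H_++\lambda)^{-1}g\le(H_*+\lambda)^{-1}g\le(H_V+\lambda)^{-1}g\le(H_-+\lambda)^{-1}g .
\end{equation}
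Indeed, the potentials are bounded on $\{1/n<r<n\}$, so for the Dirichlet realizations there \eqref{order} follows from the Trotter product formula. Each Dirichlet solution is the orthogonal projection of the corresponding solution on $M$, for the form inner product. Since $C_c^\infty(M)$ is a form core, these projections converge as $n\to\infty$.

Put $S=H_*^\theta-H_V^\theta$ and $T=H_+^\theta-H_-^\theta$. By \eqref{bal} and \eqref{order},
\[
|Sf|\le Tg\qquad\text{whenever }f,g\in C_c^\infty(M)\text{ and }|f|\le g .
\]
On the mode $u_0$, the operators $H_-$ and $H_+$ act as $A_{\mu_0}$ and $A_\nu$, where $\nu=(\mu_0^2+\delta)^{1/2}$. Since $Tg\ge0$, Tonelli's theorem and Lemma~\ref{mellin} give, for every $a\in I_s$,
\[
\int_\cC u_0\,\Theta_aTg=\bigl(m(a,\nu)-m(a,\mu_0)\bigr)\int_\cC u_0\,\Theta_{a-s}g .
\]
Let $g$ tend uniformly to $|f|$ from above, with supports in a fixed compact set. We find that $\mathcal S_a:=\Theta_aS\Theta_{a-s}^{-1}$ is bounded on $C_c^\infty(\cC)$ in the $L^1$ norm, for every $a\in I_s$.

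Next, $S$ is real and symmetric, and $\int_\cC\Theta_af\,\Theta_{-a}g=\int_Mfg\,dv$. So the transpose of $\mathcal S_a$ is $\mathcal S_{s-a}$. The interval $I_s$ is invariant under $a\mapsto s-a$, and hence $\mathcal S_a$ is also bounded in the $L^\infty$ norm. Both bounds pass to $L^1\cap L^\infty$ by approximation. The Riesz--Thorin theorem with $a=\gamma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $K\ge V_0$, the interval of Theorem~\ref{A} for $H_*$ contains $I_s$. For $\gamma\in I_s$, that theorem, Lemma~\ref{diff} and \eqref{normB} give
\[
\|r^\beta H_V^{s/2}f\|_p\le\|r^\beta H_*^{s/2}f\|_p+C\|r^{\beta-s}f\|_p\lesssim\|f\|_{s,p,\beta}.
\]

Finally, let $V=V_0/r^2$ and $\gamma\notin I_s$. Let $w$ be the endpoint of $I_s$ with the same sign as $\gamma$, and choose $f\in C_c^\infty(M)$ with $\ell_{0,w}(f)\ne0$. Moving the contour in \eqref{inv} just past $w$, we get
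\[
(H_V^{s/2}f)_0(r)=\bigl(c_{0,w}\,\ell_{0,w}(f)+o(1)\bigr)r^{-w-d/2},
\]
as $r\to\infty$ if $w>0$ and as $r\to0$ if $w<0$. The function $r^{\beta-w-d/2}=r^{\gamma-w-d/p}$ is not in $L^p(r^{d-1}dr)$ at that end. Since $u_0$ is bounded, it follows that $r^\beta H_V^{s/2}f\notin L^p(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~Auscher and T.~Coulhon, Riesz transform on manifolds and Poincar\'e inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 531--555.

\bibitem{BDG} L.~Bruneau, J.~Derezi\'nski and V.~Georgescu, Homogeneous Schr\"odinger operators on half-line, \emph{Ann. Henri Poincar\'e} 12 (2011), 547--590.

\bibitem{BDDLL} T.~A.~Bui, P.~D'Ancona, X.~T.~Duong, J.~Li and F.~K.~Ly, Weighted estimates for powers and smoothing estimates of Schr\"odinger operators with inverse-square potentials, \emph{J. Differential Equations} 262 (2017), 2771--2807.

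\bibitem{CFG} H.~Chan, M.~A.~Fontelos and M.~d.~M.~Gonz\'alez, Spectral properties of L\'evy Fokker--Planck equations, arXiv:2411.16424.

\bibitem{CT} J.~Cheeger and M.~Taylor, On the diffraction of waves by conical singularities. I, \emph{Comm. Pure Appl. Math.} 35 (1982), 275--331.

\bibitem{FMS} R.~L.~Frank, K.~Merz and H.~Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, \emph{Int. Math. Res. Not.} (2021), 2284--2303.

\bibitem{Fr} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{HL} A.~Hassell and P.~Lin, The Riesz transform for homogeneous Schr\"odinger operators on metric cones, \emph{Rev. Mat. Iberoam.} 30 (2014), 477--522.

\bibitem{He} D.~He, On the reverse inequality of Riesz transform on metric cone with potential, arXiv:2511.18365.

\bibitem{He2} D.~He, Riesz transform on complete Riemannian manifolds via harmonic annihilation, arXiv:2612.03371.

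\bibitem{KMVZZ} R.~Killip, C.~Miao, M.~Visan, J.~Zhang and J.~Zheng, Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential, \emph{Math. Z.} 288 (2018), 1273--1298.

\bibitem{Ko} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 209--292.

\bibitem{Li} H.-Q.~Li, La transformation de Riesz sur les vari\'et\'es coniques, \emph{J. Funct. Anal.} 168 (1999), 145--238.

\bibitem{LYZ} H.~Liu, Q.~Yu and H.~Zhou, Sharp and endpoint two-weight fractional integral estimates for Schr\"odinger operators with inverse-square potentials, arXiv:2607.09585.

\bibitem{MSS} G.~Metafune, M.~Sobajima and C.~Spina, Weighted Calder\'on--Zygmund and Rellich inequalities in $L^p$, \emph{Math. Ann.} 361 (2015), 313--366.

\bibitem{MSZ} C.~Miao, X.~Su and J.~Zheng, The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential, \emph{Trans. Amer. Math. Soc.} 376 (2023); arXiv:2110.01969.

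\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Str} R.~S.~Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, \emph{J. Funct. Anal.} 52 (1983), 48--79.

\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem{XYZ} Y.~Xiong, X.~Yao and J.~Zhang, Intertwining operators for relativistic Hardy operators and applications, arXiv:2611.37070.

\end{thebibliography}

\end{document}
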